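\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title{The cubic moment of Eisenstein series beyond the Weyl exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a test function $\psi\in C_c^\infty(\X)$ on the modular surface $\X$, we prove unconditionally that
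$\int_\X\psi(z)E(z,1/2+it)^3\dd\mu z\ll t^{-7/20+\varepsilon}$.
This improves the exponent $1/3$ of Guo. The main step is to show that $\psi E(\cdot,1/2+it)$ cannot concentrate on a small set of Hecke--Maass cusp forms. We also sharpen Guo's bounds for $\int_\X\psi(z)|E(z,1/2+it)|^2g(z)\dd\mu z$, where $g$ is a Hecke--Maass cusp form.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Gamma=\SL(2,\mathbb Z)$ and $\X=\Gamma\backslash\mathbb H$. We use the measure $\mathrm d\mu z=y^{-2}\,\mathrm dx\,\mathrm dy$, the associated inner product $\langle\cdot,\cdot\rangle$, and the positive Laplacian $\Delta$. Fix an orthonormal basis $\{\phi_k\}$ of real Hecke--Maass cusp forms, with Laplace eigenvalues $1/4+t_k^2$ and Hecke eigenvalues $\lambda_k(n)$. The continuous spectrum is given by $E_t(z)=E(z,1/2+it)$. With $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, the function
\[
E_t^\star=\frac{\xi(1+2it)}{|\xi(1+2it)|}E_t
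\]
is real.

Berry's model \cite{Berry} and the computations of Hejhal and Rackner \cite{HR} suggest that these eigenfunctions have Gaussian moments at high energy. In particular, their odd moments should tend to zero. Hua, Huang and Li \cite{HHL} extended this prediction to products of different forms.

The second moment of $E_t^\star$ was evaluated by Luo and Sarnak \cite{LS}. For cusp forms, decay of the cubic moment is due to Watson \cite{Watson} without a test function and to Huang \cite{Huang} with one. Guo \cite{Guo} treated cubic moments involving Eisenstein series, and Huang and Li \cite{HuangLi} studied their variance. Recently Wang and Zhang \cite{WZ} obtained the rate $t^{-1/6}$ for arbitrary locally normalized eigenfunctions of frequency $t$ on surfaces of nonvanishing curvature.

\subsection{The cubic moment of Eisenstein series}
Guo \cite[Theorem 1.2]{Guo} proved that $\int_\X\psi E_t^{\star3}\dd\mu\ll t^{-1/3+\varepsilon}$. To our knowledge this has remained the best bound. Our main result improves it.

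\begin{theorem}\label{thm:cubic}
Let $\psi\in C_c^\infty(\X)$ and $\varepsilon>0$. For $t\geq2$,
\[
\int_\X\psi(z)E_t^\star(z)^3\dd\mu z\ll_{\psi,\varepsilon}t^{-7/20+\varepsilon}.
\]
\end{theorem}

\begin{remark}
By Zagier's formula \cite{Zagier}, the regularized integral of $E_t^3$ has modulus
\[
t^{-1+o(1)}|\zeta(1/2+3it)|\,|\zeta(1/2+it)|^3 .
\]
So even for $\psi=1$, the exponent $1/3$ is all that Weyl's bound for $\zeta$ provides. Bourgain's bound gives $8/21$ in that case. We do not reach $8/21$ for general $\psi$.
\end{remark}

We may assume that $\psi$ is real. Put
\[
b_k=\langle\psi E_t^\star,\phi_k\rangle,\qquad S(n)=\sum_k\lambda_k(n)b_k^2 .
\]
The cuspidal part of the cubic moment is $\sum_kb_k\langle\phi_k,E_t^{\star2}\rangle$. Bessel's inequality gives $\sum_kb_k^2\ll t^\varepsilon$, and this is the information that leads to the exponent $1/3$. The next two propositions show that the mass $b_k^2$ is spread over many forms.

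\begin{proposition}\label{prop:twist}
For $1\leq N\leq t^{1/2}$,
\[
\sum_{n\leq N}S(n)^2\ll_{\psi,\varepsilon}t^\varepsilon\big(N^{1/4}+N^{4/3}t^{-1/3}\big).
\]
\end{proposition}

\begin{proposition}\label{prop:spread}
We have $\sum_k|b_k|^{12/5}\ll_{\psi,\varepsilon}t^{-1/25+\varepsilon}$.
\end{proposition}

\begin{remark}
The size of $b_k$ is governed by the values $L(1/2+it,\phi_k\times u)$, with $u$ essentially fixed and $t_k$ close to $t$, where the conductor drops. A pointwise bound $b_k\ll t^{-\eta}$, inserted in \S\ref{sec:cubic}, would save $t^{-\eta/6}$ over Guo's estimate. Michel and Venkatesh \cite{MV} give some $\eta>0$. For cuspidal $u$, the exponent of Humphries and Yang \cite{HY} corresponds to $\eta=1/64$, hence to a saving of $t^{-1/384}$. Proposition \ref{prop:spread} saves $t^{-1/60}$.
\end{remark}

\subsection{The joint cubic moment of Hecke--Maass cusp forms and Eisenstein series}
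Let $\varphi(s)=\xi(2s-1)/\xi(2s)$, and define
\[
R_t(z)=2\lim_{s\to1}\Big(E(z,s)-\frac{3/\pi}{s-1}\Big)-\frac3\pi\frac{\varphi'}{\varphi}\Big(\frac12+it\Big).
\]

\begin{theorem}\label{thm:joint}
Let $g$ be one of the $\phi_k$, with spectral parameter $t_g\leq3t$. Put $D=1+|2t-t_g|$, and let $\delta>0$ be the subconvexity exponent in \eqref{MVbound}. Then
\[
\int_\X\psi E_t^{\star2}g\dd\mu=\int_\X\psi R_tg\dd\mu
+O_{\psi,\varepsilon}\Big(t^\varepsilon t_g^{-1/6}\min\big\{(tD)^{-\delta/3},\ t^{1/12}D^{-1/4}\big\}\Big).
\]
The main term is $O_{\psi,\varepsilon,A}(t^\varepsilon t_g^{-A})$ for every $A$.
\end{theorem}

\begin{remark}
For $t_g\leq t^{2/3}$ the error term is $(tt_g)^{-1/6+\varepsilon}$. Apart from $t^\varepsilon$, the bounds in \cite{Guo} are $t_g^{1/12}t^{-1/6}$ for $t_g\leq t^{1/3}$ and $t_g^{-1/6}t^{-1/12}$ for $t^{1/3}\leq t_g\leq t^{2/3}$. At $t_g=2t+O(1)$ the exponent $1/9+\delta/3$ of \cite{Guo} becomes $1/6+\delta/3$. For $t_g>3t$ the moment is negligible by \cite{Guo}. Theorem \ref{thm:joint} requires only known moments of $L$-functions.
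\end{remark}

To study $S(n)$ we pair the factors of $\psi(z)E_t(z)\psi(nz)\overline{E_t(nz)}$ in a second way. This is the reciprocity of Michel and Venkatesh \cite{MV}, made explicit in \cite{Zach,HY}. A large degenerate term then cancels against the continuous spectrum, as in \cite{DFI,BHM}. What remains is a sum over forms of level $n$, which we bound on average over $n$. For this we exchange the level with a Hecke twist, in the spirit of \cite{BK,CIS}, and we prove a level-uniform version of a mean square estimate of Jutila \cite{Jutila}. Finally, we amplify all the forms $\phi_k$ at once, by a Gram matrix inequality like that of Welch \cite{Welch}.

\medskip
\textbf{Structure of this paper.}
In \S\ref{sec:prelim} we collect facts on automorphic forms and $L$-functions, and in \S\ref{sec:triple} we give the period formulas. Two mean value estimates for forms of varying level are proved in \S\ref{sec:mean}. They are used in \S\ref{sec:props} to prove Propositions \ref{prop:twist} and \ref{prop:spread}. Theorem \ref{thm:cubic} is proved in \S\ref{sec:cubic} and Theorem \ref{thm:joint} in \S\ref{sec:joint}.

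\section{Preliminaries}\label{sec:prelim}

Throughout, $t$ is large and $\varepsilon>0$ is small and fixed. We write $X\lle Y$ if $X\ll_{\psi,\varepsilon}t^{C\varepsilon}Y$ with $C$ absolute. A quantity is \emph{negligible} if it is $O(t^{-100})$. We put
\[
\varrho=(\log t)^{-2},\qquad\theta=\frac7{64},\qquad\kappa=\frac3\pi\int_\X\psi\dd\mu,\qquad\psi_\circ=\psi-\kappa .
\]

\subsection{Automorphic forms}
With $\eta(n;w)=\sum_{ad=n}(a/d)^w$, we have
\[
E(z,s)=y^s+\varphi(s)y^{1-s}+\frac{2\sqrt y}{\xi(2s)}\sum_{m\neq0}\eta(|m|;s-\tfrac12)K_{s-1/2}(2\pi|m|y)e(mx)
\]
and $\varphi(s)\varphi(1-s)=1$. We abbreviate $E(\cdot,s)$ to $E(s)$. On a fixed compact set, the $L^2$-norm of $E_r$ is $O((1+|r|)^\varepsilon)$ by the Maass--Selberg relation. Hence
\begin{equation}\label{bessel}
\sum_kb_k^2+\int_{\mathbb R}|\langle\psi E_t^\star,E_r\rangle|^2\dd r\lle1 .
\end{equation}
The function
\[
P(s)=\int_\X\psi(z)E(z,s)\dd\mu z
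\]
is holomorphic in $\Re s\geq1/2$, apart from at most a simple pole at $s=1$ with residue $\kappa$. It decays rapidly in vertical strips there.

Call a pair $(s,s')$ \emph{admissible} if both real parts are within $3\varrho$ of $1/2$ and
\[
|\Im s-t|\leq2t^\varepsilon,\qquad|\Im s'+t|\leq2t^\varepsilon .
\]
For such a pair, the classical zero-free region gives $1/\zeta(2s)\lle1$ and $\varphi(s)\lle1$, and $E(s)\ll t^{O(1)}$ on compact sets. The same holds for $s'$.

The Hecke operators are
\[
T_nF(z)=\sum_{ad=n}a^{-1/2}(U_dF)(az),\qquad U_dF(z)=d^{-1/2}\sum_{b\bmod d}F\Big(\frac{z+b}d\Big),
\]
and $T_nE(s)=\eta(n;s-1/2)E(s)$. M\"obius inversion gives
\begin{equation}\label{U}
U_aF(z)=\sum_{d\mid a}\mu(d)d^{-1/2}(T_{a/d}F)(dz).
\end{equation}
We have $\lambda_k(n)\ll n^{\theta+\varepsilon}$ by \cite{Kim}, and $\sum_{n\leq x}\lambda_k(n)^2\ll t_k^\varepsilon x$ by \cite[Chapter 8]{Iwaniec}. Since $\psi_\circ$ has mean zero, its spectral expansion gives the $L^2$-bounds
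\begin{equation}\label{heckenorm}
\|T_a\psi_\circ\|+\|\nabla T_a\psi_\circ\|\ll a^{\theta+\varepsilon},\qquad
\sum_{a\leq x}\|T_a\psi_\circ\|^2\ll x^{1+\varepsilon}.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose $\Delta F=\lambda F$ and $\Delta G=\lambda'G$ on $\X$, with $\lambda,\lambda'\in\mathbb C$. Let $K$ be a compact neighbourhood of the support of $\psi$. For every $j\geq0$,
\[
|\lambda-\lambda'|^j\Big|\int_\X\psi FG\dd\mu\Big|\ll_{j,\psi,K}(1+|\lambda|)^{j/2}\|F\|_{L^2(K)}\|G\|_{L^2(K)} .
\]
\end{lemma}

\begin{proof}
The left side equals $|\int(\mathcal L_jF)G\dd\mu|$, where $\mathcal L_j$ is the $j$-fold commutator of $\Delta$ with $\psi$. This is a differential operator of order at most $j$, supported on the support of $\psi$. Now use Cauchy--Schwarz and interior elliptic estimates.
\end{proof}

\subsection{Forms of level $n$}
A function has level $n$ if it is $\Gamma_0(n)$-invariant. Put $\nu(n)=[\Gamma:\Gamma_0(n)]$ and $F^{(d)}(z)=F(dz)$. Let $\E[F]$ be the mean of $F$ for the hyperbolic probability measure on $\Gamma_0(n)\backslash\mathbb H$. It does not depend on the choice of level. From now on $\|F\|^2=\E[|F|^2]$. Let $\E_d$ be the normalized trace, that is, the orthogonal projection, onto level $d$.

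If $F,G$ have level $m$ and $(h,m)=1$, splitting $T_h$ into double cosets gives
\begin{equation}\label{doublecoset}
\E[F\cdot T_hG]=h^{-1/2}\sum_{e^2r=h}\nu(r)\,\E[FG^{(r)}].
\end{equation}
Equivalently,
\begin{equation}\label{primitive}
\E_mG^{(h)}=\frac{\sqrt h}{\nu(h)}\sum_{e^2\mid h}\frac{\mu(e)}eT_{h/e^2}G .
\end{equation}

\begin{lemma}\label{lem:trace}
Put $\Lambda(e)=\sum_{a\mid e}\|T_a\psi_\circ\|$. Then $\sum_{e\leq x}\Lambda(e)^2\ll x^{1+\varepsilon}$, and for all $d,e\geq1$,
\[
\|\E_d\psi_\circ^{(de)}\|\leq e^{-1/2}\Lambda(e).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{heckenorm}. Write $e=e_1e_2$ with $e_1\mid d^\infty$ and $(e_2,d)=1$. By \eqref{primitive}, $\E_{de_1}\psi_\circ^{(de)}=F^{(de_1)}$, where $F=\E_1\psi_\circ^{(e_2)}$.

The involution $z\mapsto-1/(dz)$ normalizes $\Gamma_0(d)$ and turns $F^{(de_1)}$ into $F(z/e_1)$. The translations by $b\bmod e_1$ represent the cosets of $\Gamma_0(d)\cap\Gamma^0(e_1)$ in $\Gamma_0(d)$. So the norm in question is $e_1^{-1/2}\|U_{e_1}F\|$. Apply \eqref{U} and \eqref{primitive}.
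\end{proof}

We use the spectral decomposition in terms of newforms. A \emph{newform} $f$ of conductor $q_f$ is either a cuspidal Hecke--Maass newform with trivial character, or an Eisenstein newform with
\[
L(s,f)=L(s+it_f,\chi)L(s-it_f,\overline\chi),\qquad q_f=q^2,
\]
where $\chi$ is primitive modulo $q$ and $t_f\in\mathbb R$. Let $\int_{(n)}\mathrm df$ denote the sum over cuspidal $f$ with $q_f\mid n$, plus $\sum_{q^2\mid n}\sum_\chi\frac1{4\pi}\int_{\mathbb R}\mathrm dt_f$.

Normalize $f$ to be a unit vector for the probability measure. In the Eisenstein case this refers to the unitary structure of the induced representation. The nonconstant part of $f$ is then
\[
\rho_f\sqrt{\cosh\pi t_f}\sum_{m\neq0}\lambda_f(m)\sqrt yK_{it_f}(2\pi|m|y)e(mx),\qquad\rho_f\ll(q_f(1+|t_f|))^\varepsilon,
\]
by \cite{HL} and the standard lower bounds for Dirichlet $L$-functions on $\Re s=1$. The $\lambda_f(m)$ are real. By \cite{Kim}, $\lambda_f(m)\ll|m|^{\theta+\varepsilon}$ and $|\Im t_f|\leq\theta$.

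The span of the $f^{(d)}$ with $d\mid n/q_f$ has an orthonormal basis $\mathcal B(f,n)$ whose elements are combinations of the $f^{(d)}$ with coefficients $O(n^\varepsilon)$. See \cite[Lemma 2]{BM} for cusp forms, and \cite{BK,Young} for Eisenstein series. For square-integrable $\Psi$ of level $n$,
\begin{equation}\label{parseval}
\|\Psi\|^2=|\E[\Psi]|^2+\int_{(n)}\|\Psi\|_f^2\dd f,\qquad
\|\Psi\|_f^2:=\sum_{u\in\mathcal B(f,n)}|\E[\Psi\overline u]|^2 .
\end{equation}

We shall apply this to
\[
\Psi_n=\psi\,\psi^{(n)},\qquad\Phi_n=\psi_\circ\psi_\circ^{(n)} .
\]
Since $z\mapsto nz$ is an isometry, we have, pointwise and uniformly in $n$,
\begin{equation}\label{smooth}
\Delta^j\Psi_n\ll_j1,\qquad\Delta^j\Phi_n\ll_j1 .
\end{equation}

\subsection{Moments and subconvexity bounds of $L$-functions}
Let $K\geq1$ and $\tau\geq0$. The central values $L(1/2,\phi_k)$ are nonnegative. Ivi\'c \cite{Ivic}, Jutila--Motohashi \cite{JM} and Jutila \cite{Jutila} proved, respectively,
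\begin{align}
\sum_{K\leq t_k\leq K+1}L(\tfrac12,\phi_k)^3&\ll K^{1+\varepsilon},\label{third}\\
\sum_{K\leq t_k\leq K+1}|L(\tfrac12+i\tau,\phi_k)|^4&\ll(K+\tau)^{4/3+\varepsilon}\qquad(\tau\leq K^{3/2-\varepsilon}),\label{fourth}\\
\sum_{K\leq t_k\leq K+1}|L(\tfrac12+i\tau,\phi_k)|^2&\ll(K+\tau^{2/3})^{1+\varepsilon}.\label{second}
\end{align}
The bounds of Bourgain \cite{Bourgain} and of Petrow--Young \cite{PY}, for $\chi$ primitive modulo $q$, are
\begin{equation}\label{gl1}
\zeta(\tfrac12\pm i\tau)\ll(1+\tau)^{13/84+\varepsilon},\qquad L(\tfrac12\pm i\tau,\chi)\ll(q(1+\tau))^{1/6+\varepsilon}.
\end{equation}
We also need the classical fourth moment bound over primitive characters,
\begin{equation}\label{dirfourth}
\sideset{}{^*}\sum_{\chi\bmod q}|L(\tfrac12\pm i\tau,\chi)|^4\ll(q(1+\tau))^{1+\varepsilon}.
\end{equation}
When all parameters are $O(t)$, the bounds \eqref{second}--\eqref{dirfourth} persist within $O(\varrho)$ of the critical line, with $\lle$ in place of $\ll$. This follows from the functional equation and the Phragm\'en--Lindel\"of principle.

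The approximate functional equation \cite[Theorem 5.3]{IK} will be used in the following form. Let $f$ be cuspidal, let $s=1/2+O(\varrho)+i\tau$, and let $m\geq1$, with $q_f,|t_f|,|\tau|,m\ll t$. Suppose that the analytic conductor of $L(s,f)$ is $O(\mathcal Q)$. Let $w$ be a bounded function of finite support with $w(a)=1$ for $a\leq\mathcal Q^{1/2}t^\varepsilon$. Then
\begin{equation}\label{afe}
|L(s,f)|^2\lle\int_{|v|\leq t^\varepsilon}\Big|\sum_{(a,m)=1}\frac{\lambda_f(a)w(a)}{a^{1/2+\varepsilon+i\tau+iv}}\Big|^2\dd v+t^{-100}.
\end{equation}
To see this, write the summation variable as $a_0a$ with $a_0\mid m^\infty$ and $(a,m)=1$. Insert $w(a)$ at negligible cost, and open the weight function as a Mellin integral. The sum over $a_0$ is then a finite Euler product of size $\lle1$.

Two further results are needed only for Theorem \ref{thm:joint}. They are the spectral large sieve \cite{JutilaLS},
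\begin{equation}\label{sieve}
\sum_{K\leq t_k\leq K+1}\Big|\sum_{n\leq N}a_n\lambda_k(n)\Big|^2\ll(K+N)^{1+\varepsilon}\sum_{n\leq N}|a_n|^2,
\end{equation}
and the bound of \cite{MV}: for some $0<\delta\leq1/4$,
\begin{equation}\label{MVbound}
L(\tfrac12+2it,\phi_k)\ll\big((1+|2t+t_k|)(1+|2t-t_k|)\big)^{1/4-\delta}.
\end{equation}

\section{Triple product formulas and Plancherel formula}\label{sec:triple}

\subsection{The regularized Plancherel formula}
We use Zagier's regularization \cite{Zagier}; see \cite[\S4.3]{MV} for arbitrary level. Let $(s,s')$ be admissible with $s+s'\neq1$, and put $F=E(s)E(s')^{(n)}$. At each cusp $\mathfrak a$ of $\Gamma_0(n)$, the function $F$ is $\sum_\alpha c_{\mathfrak a,\alpha}y^\alpha$ up to a rapidly decaying term, where
\[
\alpha\in\{s+s',\ 2-s-s',\ 1+s-s',\ 1-s+s'\}.
\]
Put $\mathcal R=\sum_{\mathfrak a,\alpha}c_{\mathfrak a,\alpha}E_{\mathfrak a}(\cdot,\alpha)$, where $E_{\mathfrak a}$ is the Eisenstein series at $\mathfrak a$. Then $F-\mathcal R$ is square-integrable.

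The regularized integral of a product of two eigenfunctions with distinct eigenvalues vanishes. So $F-\mathcal R$ has mean zero, and $\E[u(F-\mathcal R)]$ is the regularized mean $\E^{\rm reg}[uF]$. Thus for smooth compactly supported $\Psi$ of level $n$,
\begin{equation}\label{regplanch}
\E[\Psi F]=\E[\Psi\mathcal R]+\int_{(n)}\sum_{u\in\mathcal B(f,n)}\E[\Psi\overline u]\,\E^{\rm reg}[uF]\dd f .
\end{equation}

\subsection{Rankin--Selberg integrals}

\begin{lemma}\label{lem:RS}
Let $(s,s')$ be admissible, $n\leq t$ and $u\in\mathcal B(f,n)$. If $|t_f|\leq t^\varepsilon$, then
\[
\E^{\rm reg}\big[uE(s)E(s')^{(n)}\big]\lle(nt)^{-1/2}\,|L(s'+s-\tfrac12,f)L(s'-s+\tfrac12,f)| .
\]
For arbitrary $t_f$, the left side is $\ll(t+|t_f|)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\mathcal E_m(z,s')=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(m)}(\Im\gamma z)^{s'}$. Sort the lattice points $(c,d)$ in $\zeta(2s')E(nz,s')$ by the value of $\gcd(d,n)$. This gives
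\begin{equation}\label{levelsplit}
E(nz,s')=\sum_{em=n}(m/e)^{s'}\prod_{p\mid m}(1-p^{-2s'})\,\mathcal E_m(z,s').
\end{equation}
In the term with index $m$ we may replace $u$ by $\E_mu$. This vanishes unless $q_f\mid m$. In that case it is a vector of norm at most $1$ in the span of $\mathcal B(f,m)$, hence a combination of the $f^{(d)}$, $d\mid m/q_f$, with coefficients $\lle1$.

By unfolding, $\E^{\rm reg}[f^{(d)}E(s)\mathcal E_m(s')]$ vanishes for odd $f$. For even $f$ it is an absolute constant times
\[
\frac{\rho_fd^{1/2-s'}}{\nu(m)\zeta(2s)}\cdot
\frac{\sqrt{\cosh\pi t_f}\,\prod_{\pm,\pm}\Gamma\big(\frac{s'\pm(s-1/2)\pm it_f}2\big)}{\pi^{s'-s}\Gamma(s)\Gamma(s')}\cdot
\sum_{j\geq1}\frac{\lambda_f(j)\eta(dj;s-\frac12)}{j^{s'}},
\]
where the series is continued analytically. By Stirling's formula, the middle factor is $\lle t^{-1/2}$ for $|t_f|\leq t^\varepsilon$, and it is polynomially bounded in general.

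The series equals
\[
\frac{L(s'+s-\frac12,f)L(s'-s+\frac12,f)}{\zeta(2s')}
\prod_{p\mid m}\frac{\eta_a-\lambda_f(p)\eta_{a-1}p^{-s'}+\mathbf 1_{p\nmid q_f}\eta_{a-2}p^{-2s'}}{1-p^{-2s'}} .
\]
Here $p^a\,\|\,d$, and $\eta_j=\eta(p^j;s-1/2)$ for $j\geq0$, while $\eta_{-1}=0$ and $\eta_{-2}=-1$. The finite product is $\lle1$. Finally, the coefficient in \eqref{levelsplit} divided by $\nu(m)$ is $\lle(m/e)^{1/2}m^{-1}=n^{-1/2}$.
\end{proof}

We record two consequences in level one. Put $J(s,s')=\int_\X\psi E(s)E(s')\dd\mu$. For admissible $(s,s')$ with $s+s'\neq1$,
\begin{equation}\label{que}
J(s,s')=P(s+s')+\varphi(s)\varphi(s')P(2-s-s')+O(t^{-1/6+O(\varepsilon)}).
\end{equation}
This is the argument of \cite{LS}. In \eqref{regplanch} the other two terms of $\mathcal R$ are negligible, and so is the range $|t_f|>t^\varepsilon$. In the remaining range $L(s'-s+1/2,f)\lle t^{1/3}$, by \eqref{second} and \eqref{gl1}.

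Next take $s=1/2+it$ and $s'=1/2-it+\omega$, and let $\omega\to0$. For real $\Psi\in C_c^\infty(\X)$ we obtain
\begin{multline}\label{levelone}
\int_\X\Psi E_t^{\star2}\dd\mu=\int_\X\Psi R_t\dd\mu+2\Re\Big(\varphi(\tfrac12-it)\int_\X\Psi E(1+2it)\dd\mu\Big)\\
+\sum_k\langle\Psi,\phi_k\rangle v_k+\frac1{4\pi}\int_{\mathbb R}\langle\Psi,E_r\rangle v(r)\dd r .
\end{multline}
Put $H(r)=(1+|r|)^{-1/2+\varepsilon}\prod_\pm(1+|2t\pm r|)^{-1/4}$. The formula in the last proof and Stirling's formula give
\begin{equation}\label{vbounds}
\begin{aligned}
v_k&\lle H(t_k)\,L(\tfrac12,\phi_k)\,|L(\tfrac12+2it,\phi_k)|,\\
v(r)&\lle H(r)\,|\zeta(\tfrac12+ir)|^2\prod_\pm|\zeta(\tfrac12+i(2t\pm r))| .
\end{aligned}
\end{equation}
The function $R_t$ is the mean of $E(1+\omega)+\varphi(s)\varphi(s')E(1-\omega)$ over the circle $|\omega|=\varrho$. So Lemma \ref{lem:local} applies to it, with $\lambda=O(1)$ and local norms $\lle1$.

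\section{Two mean value estimates}\label{sec:mean}

In this section $\mathcal F(n)$ is the set of cuspidal newforms $f$ with $q_f\mid n$ and $|t_f|\leq t^\varepsilon$, and $\omega$ is a complex number with $|\omega|\leq\varrho$.

\subsection{A second moment at large height}
The next proof applies Bessel's inequality to a thickened horocycle. Related constructions appear in \cite{Reznikov,MV}.

\begin{lemma}\label{lem:second}
For $n\leq t^{1/2}$,
\[
\sum_{f\in\mathcal F(n)}|L(\tfrac12+\omega-2it,f)|^2\lle n^{1/3}t^{2/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{afe}, a dyadic partition and complex conjugation, it suffices to bound $\sum_f|D_f|^2$, where
\[
D_f=\sum_m\frac{\lambda_f(m)}{m^{1/2+i\tau}}W\Big(\frac mM\Big),\qquad0<\tau\asymp t,\qquad1\ll M\ll n^{1/2}t^{1+\varepsilon},
\]
and $W$ is a fixed smooth function supported in $[1/2,2]$. Choose $q=2^jn\asymp nt^{2\varepsilon}$, and put
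\[
Y=(t/q)^{1/3}\geq t^{1/7},\qquad X=\frac\tau{2\pi M}.
\]
Note that $qX\gg t^\varepsilon$.

\emph{Construction of a Poincar\'e series.}
Apply stationary phase \cite{KPY} to the inverse Fourier transform of $\zeta\mapsto\zeta^{-i\tau}W(\zeta/M)$. This yields a function $V$, supported in $[1/4,4]$ and with bounded derivatives, such that $h(x)=x^{i\tau}V(x/X)$ satisfies
\begin{equation}\label{hhat}
\widehat h(m)=\int h(x)e(-mx)\dd x=\frac{\sqrt\tau}Mm^{-i\tau}W\Big(\frac mM\Big)+O_A\big((t+|m|)^{-A}\big)
\end{equation}
for all $m\in\mathbb Z$. The main term is understood to be $0$ for $m\leq0$.

On $G=\mathrm{PSL}(2,\mathbb R)$ use the coordinates and Haar measure
\[
[x,y,v]=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad\frac{\mathrm dx\,\mathrm dy\,\mathrm dv}{y^2}.
\]
Fix a large integer $B$. Take real smooth functions $w_1$ and $w_2$, supported in $[1/2,2]$ and $[-1,1]$, with
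\[
\int w_1(y)\frac{\mathrm dy}{y^2}=\int w_2(v)\dd v=1,\qquad\int v^jw_2(v)\dd v=0\quad(1\leq j<B).
\]
Define
\[
F([x,y,v])=h(x)\,w_1(My)\,Y^2w_2(Y^2v),\qquad\mathcal P=\sum_{\gamma\in\Gamma_0(q)/\pm1}F(\gamma\,\cdot).
\]

Fix a real $w_3\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,4]$. By the theory of the Kirillov model, the automorphic representation attached to $f$ contains a smooth function $\Theta_f$ on $\Gamma_0(q)\backslash G$ with
\[
\Theta_f([x,y,0])=\sum_{m\geq1}\frac{\lambda_f(m)}{\sqrt m}w_3(my)e(mx).
\]
The $\Theta_f$ are mutually orthogonal, and Rankin--Selberg theory gives $\int_{\Gamma_0(q)\backslash G}|\Theta_f|^2\lle q$. In the Kirillov model, a Lie derivative of order $j$ costs $O_j((1+|t_f|)^{2j})$. See \cite[\S\S2--4]{MV} for these facts.

By Sobolev's inequality, $\partial_v^B\Theta_f\ll_Bt^{O(1)+2B\varepsilon}$ on the support of $F$, where the $O(1)$ is independent of $B$. Taylor's formula therefore allows us to put $v=0$ in $\Theta_f$ when integrating against $F$, with negligible error if $B$ is large. By \eqref{hhat},
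\[
\int_{\Gamma_0(q)\backslash G}\mathcal P\,\overline{\Theta_f}=\int_GF\,\overline{\Theta_f}=\sqrt\tau\,D_f+O(t^{-100}).
\]
Bessel's inequality and unfolding now give
\begin{equation}\label{besselP}
\sum_{f\in\mathcal F(n)}|D_f|^2\lle1+\frac qt\sum_{\gamma\in\Gamma_0(q)/\pm1}I_\gamma,\qquad I_\gamma=\int_GF\cdot\overline{F(\gamma\,\cdot)} .
\end{equation}

\emph{The sum over $\gamma$.}
Write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\geq0$. The terms with $c=0$ add up to
\[
\ll MY^2\sum_m|\widehat h(m)|^2\ll tY^2 .
\]
Let $c>0$, and put $u=cx+d$. Then
\[
\gamma[x,y,v]=[\gamma x,\ y/u^2,\ v+cy/u],\qquad x=\frac{u-d}c,\qquad\gamma x=\frac{a-1/u}c .
\]
Therefore
\[
I_\gamma=\frac{MY^2}c\int\Omega_c(u)\,V\Big(\frac{u-d}{cX}\Big)\overline V\Big(\frac{a-1/u}{cX}\Big)\Big(\frac{u-d}{a-1/u}\Big)^{i\tau}\dd u,
\]
where
\[
\Omega_c(u)=\iint w_1(y)w_1\Big(\frac y{u^2}\Big)w_2(v)w_2\Big(v+\frac{cY^2y}{Mu}\Big)\frac{\mathrm dy\,\mathrm dv}{y^2}.
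\]
The function $\Omega_c$ vanishes unless $1/2\leq|u|\leq2$ and $c\leq8M/Y^2$, and we have $\Omega_c,\Omega_c'\ll1$.

Since $cX\geq qX\gg t^\varepsilon$, a nonzero term has $a\asymp cX$ and $-d\asymp cX$. The second derivative of the phase is
\[
\tau\Big(\frac{2au-1}{u^2(au-1)^2}-\frac1{(u-d)^2}\Big),
\]
which has modulus $\asymp\tau/(cX)\asymp M/c$. The second derivative test gives
\[
I_\gamma\ll MY^2(cM)^{-1/2}.
\]

For given $c$ we have $ad=1+bc<0$, so $0<|b|\ll cX^2$. By the divisor bound there are $\lle cX^2$ matrices. Hence the terms with $c>0$ contribute
\[
\lle M^{1/2}Y^2X^2\sum_{\substack{0<c\leq8M/Y^2\\q\mid c}}c^{1/2}\ll\frac{M^2X^2}{qY}\ll\frac{t^2}{qY}.
\]
So \eqref{besselP} is $\lle qY^2+t/Y\lle n^{1/3}t^{2/3}$.
\end{proof}

\subsection{An average over the level}

\begin{lemma}\label{lem:switch}
For $1\leq N\leq t^{1/2}$,
\[
\sum_{m\leq N}\ \sum_{f\in\mathcal F(m)}\|\Psi_m\|_f^2\,|L(\tfrac12+\omega,f)|^2\lle N .
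\]
\end{lemma}

\begin{proof}
The cuspidal components of $\Psi_m-\Phi_m=\kappa\psi_\circ+\kappa\psi_\circ^{(m)}+\kappa^2$ have conductor $1$. For these, $L(1/2+\omega,f)\lle1$ by convexity. So we may replace $\Psi_m$ by $\Phi_m$. We may also restrict $m$ to a dyadic range.

Let $W\geq0$ be a fixed function in $C_c^\infty(0,\infty)$, and put $Q=N^{1/2}t^{2\varepsilon}$. By \eqref{afe} and \eqref{parseval}, it is enough to prove that
\[
\Sigma:=\sum_m\frac{\nu(m)}mW\Big(\frac mN\Big)\Big\|\sum_{\substack{a\leq Q\\(a,m)=1}}\alpha_aT_a\Phi_m\Big\|^2\lle N
\]
for any coefficients $|\alpha_a|\leq a^{-1/2}$ independent of $m$.

Open the square. Using $T_aT_b=\sum_{d\mid(a,b)}T_{ab/d^2}$ and \eqref{doublecoset}, and putting $h=ab$, we get
\begin{equation}\label{Sigma}
\Sigma\lle\sum_{h=e^2r\leq Q^2}\frac{|Z(r,h)|}e,\qquad
Z(r,h)=\sum_{(m,h)=1}\frac{\nu(m)}mW\Big(\frac mN\Big)\E[\Phi_m\Phi_m^{(r)}].
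\end{equation}
The level and the twist play symmetric roles:
\[
\Phi_m\Phi_m^{(r)}=\psi_\circ\,\psi_\circ^{(m)}\psi_\circ^{(r)}\psi_\circ^{(mr)}=\Phi_r\Phi_r^{(m)} .
\]
We expand in level $r$ and use \eqref{primitive}. The constant function contributes $O(N\,\E[\Phi_r]^2)$ to $Z(r,h)$. By Mellin inversion the rest is
\[
\int_{(r)}\|\Phi_r\|_f^2\ \frac1{2\pi i}\int_{\Re s=2}\widetilde W(s-\tfrac12)N^{s-1/2}\frac{L^{(h)}(s,f)}{\zeta^{(h)}(2s+1)}\dd s\dd f .
\]
Here $\widetilde W$ is the Mellin transform of $W$, and the superscript on $L$ and $\zeta$ removes the Euler factors at the primes dividing $h$.

Move the line to $\Re s=\varepsilon$. A removed Euler factor is $O(1)$ if $p\mid q_f$ and $O(p^\theta)$ otherwise. Since $q_f\mid h$, the convexity bound gives
\[
L^{(h)}(s,f)\lle h^{1/2}(1+|s|+|t_f|).
\]
As $h\lle N$, the shifted integral is $\lle1+|t_f|$. By \eqref{smooth}, its total contribution to $Z(r,h)$ is $\lle1$.

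Poles are crossed only when $f$ is a multiple of a level one series $E_y$. They lie at $s=1\pm iy$. Integrating around the union of two discs of radius $\varepsilon$ shows that their residues add up to $\lle N^{1/2}(1+|y|)^{-10}$. Substituting in \eqref{Sigma}, we find
\begin{equation}\label{Sigma2}
\Sigma\lle N+N\sum_{r\leq Q^2}\E[\Phi_r]^2+N^{1/2}\int_{\mathbb R}\sum_{de\leq Q^2}\big|\E[\psi_\circ E_y^{(d)}\psi_\circ^{(de)}]\big|^2\frac{\mathrm dy}{(1+|y|)^{10}} .
\end{equation}
Lemma \ref{lem:trace} with $d=1$ gives $\E[\Phi_r]^2\ll\Lambda(r)^2/r$. So the second term is $\lle N$.

In the third term, the substitution $z\mapsto-1/(dez)$ interchanges $d$ and $e$. We may thus assume $d\leq e$, and so $d\leq Q$. The function $\psi_\circ E_y^{(d)}$ has level $d$, so we may replace $\psi_\circ^{(de)}$ by $\E_d\psi_\circ^{(de)}$. The latter is bounded pointwise, and its $L^2$-norm is estimated in Lemma \ref{lem:trace}.

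On the fundamental domain, $E_y(z)\ll(1+|y|)(\Im z)^{1/2}$. Hence the $L^{2-\varepsilon}$-norm of $\psi_\circ E_y^{(d)}$ is $O(1+|y|)$. H\"older's inequality and interpolation between $L^2$ and $L^\infty$ give
\[
\big|\E[\psi_\circ E_y^{(d)}\psi_\circ^{(de)}]\big|^2\lle(1+|y|)^2\,\frac{1+\Lambda(e)^2}e .
\]
Summing over $d\leq Q$ and $e\leq Q^2$, we see that the third term of \eqref{Sigma2} is $\lle N^{1/2}Q\lle N$.
\end{proof}

\section{The proof of Proposition \ref{prop:twist} and Proposition \ref{prop:spread}}\label{sec:props}

Let $n\leq N\leq t^{1/2}$, and put
\[
s_1=\tfrac12+it,\qquad s_2=\tfrac12-it+\omega,\qquad
S(n;\omega)=\sum_k\lambda_k(n)\langle\psi E(s_1),\phi_k\rangle\langle\psi E(s_2),\phi_k\rangle .
\]
The function $S(n;\omega)$ is holomorphic for $|\omega|\leq\varrho$, and $S(n;0)=S(n)$. By the mean value property and Cauchy--Schwarz, it suffices to bound $\sum_{n\leq N}|S(n;\omega)|^2$ for $|\omega|=\varrho$. We fix such an $\omega$ and evaluate
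\[
\mathcal I(n)=\int_\X\psi E(s_1)\cdot T_n\big(\psi E(s_2)\big)\dd\mu
\]
in two ways.

Both evaluations contain the same main term. Define
\[
\mathcal M_0(s,s')=\frac1{2\pi i}\int\eta(n;s-\tfrac12-w)P(1+w)P(s+s'-w)\dd w .
\]
The contour runs upwards, with $w=0$ on its left and $w=s+s'-1$ on its right. It is chosen so that both arguments of $P$ have real part at least $1/2$. Put
\[
\mathcal N(n)=\mathcal M_0(s_1,s_2)+\varphi(s_1)\varphi(s_2)\mathcal M_0(1-s_1,1-s_2).
\]

\subsection{The expansion in level one}

\begin{lemma}\label{lem:first}
We have $\mathcal I(n)-S(n;\omega)-\mathcal N(n)\lle t^{-1/6}$.
\end{lemma}

\begin{proof}
Apply Parseval's formula on $\X$. The cusp forms give $S(n;\omega)$, and the constant function is negligible by Lemma \ref{lem:local}. The integrand in the continuous part is even in the spectral parameter. By Lemma \ref{lem:local} this part is, up to a negligible error,
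\[
\frac1{2\pi i}\int_{\substack{\Re w=0\\|\Im w|\leq t^\varepsilon}}\eta(n;it-w)\,J(s_1,1-s_1+w)\,J(s_1-w,s_2)\dd w .
\]
Move the segment to $\Re w=2\varrho$. No pole is crossed. Here and below the horizontal segments are negligible.

Now insert \eqref{que}. On the new segment its main terms are $\lle1$, and so is $\eta(n;it-w)$. With an error $\lle t^{-1/6}$, we may thus replace the product of the two $J$'s by $G_1+G_2+G_3+G_4$, where
\begin{align*}
G_1&=P(1+w)P(1+\omega-w),\\
G_2&=\varphi(s_1)\varphi(s_2)P(1-w)P(1-\omega+w),\\
G_3&=\varphi(s_1-w)\varphi(s_2)P(1+w)P(1-\omega+w),\\
G_4&=\varphi(s_1)\varphi(1-s_1+w)P(1-w)P(1+\omega-w).
\end{align*}

Move the integral of $G_4$ to $\Re w=1/2$, and that of $G_3$ to $\Re w=-1/2$. We have $\varphi(1+i\tau)\lle t^{-1/2}$ for $|\tau|\asymp t$. So the shifted integrals are $\lle(n/t)^{1/2}\leq t^{-1/4}$.

The only poles crossed are those of $G_3$ at $w=\omega$ and $w=0$. Since $s_1-\omega=1-s_2$,
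\begin{align*}
\Res_{w=\omega}G_3&=\kappa P(1+\omega)=-\Res_{w=\omega}G_1,\\
\Res_{w=0}G_3&=\kappa\varphi(s_1)\varphi(s_2)P(1-\omega)=-\Res_{w=0}G_2 .
\end{align*}
Adding these residues amounts to moving the contour for $G_1$ to the left of $\omega$, and the contour for $G_2$ to the left of $0$. Extend both contours to infinity, at negligible cost. The first integral is then $\mathcal M_0(s_1,s_2)$. After $w\mapsto-w$, the second is $\varphi(s_1)\varphi(s_2)\mathcal M_0(1-s_1,1-s_2)$.
\end{proof}

\subsection{The expansion in level $n$}
Put
\[
\mathcal D(m)=\int_{(m)}\mathbf 1_{|t_f|\leq t^\varepsilon}\,\|\Psi_m\|_f\,|L(\tfrac12+\omega,f)L(\tfrac12+\omega-2it,f)|\dd f .
\]

\begin{lemma}\label{lem:dual}
We have
\[
\mathcal I(n)-\mathcal N(n)\lle n^{\theta-1/2}+t^{-1/2}\sum_{e^2m=n}\frac{\mathcal D(m)}e .
\]
\end{lemma}

\begin{proof}
By \eqref{doublecoset},
\[
\mathcal I(n)=\frac\pi3n^{-1/2}\sum_{e^2m=n}\nu(m)\,\E\big[\Psi_mE(s_1)E(s_2)^{(m)}\big].
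\]
Apply \eqref{regplanch} to each term. The range $|t_f|>t^\varepsilon$ is negligible by \eqref{smooth} and Lemma \ref{lem:RS}. By the same lemma, the rest of the spectral integrals gives the stated sum of the $\mathcal D(m)$. It remains to treat the terms $\mathcal R$.

The cusps of the groups $\Gamma_0(m)$, $e^2m=n$, correspond to the orbits, under integer translations of $z$, of the maps $z\mapsto(az+b)/d$ that define $T_n$. Unfolding the series $E_{\mathfrak a}$, we find that the terms $\mathcal R$ add up to
\begin{multline}\label{fourterms}
\mathcal M(s_1,s_2)+\varphi(s_1)\varphi(s_2)\mathcal M(1-s_1,1-s_2)\\
+\varphi(s_2)\mathcal M(s_1,1-s_2)+\varphi(s_1)\mathcal M(1-s_1,s_2).
\end{multline}
Here $\mathcal M$ is the continuation, from $\Re(s+s')>1$, of
\[
\mathcal M(s,s')=n^{-1/2}\sum_{ad=n}\sum_{b\bmod d}\int_0^\infty\!\!\int_0^1\psi(z)\,y^s\,\psi\Big(\frac{az+b}d\Big)\Big(\frac{ay}d\Big)^{s'}\dd\mu z .
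\]

Fix $s'\in\{s_2,1-s_2\}$, and regard $\alpha=s+s'$ as the variable. Then $\mathcal M$ is a combination of the means $\E[\Psi_mE_{\mathfrak a}(\cdot,\alpha)]$, with coefficients polynomially bounded in $n$. In the strip $3/4\leq\Re\alpha\leq1+\varepsilon$, the function $(\alpha-1)E_{\mathfrak a}(z,\alpha)$ is holomorphic, and it is $\ll(m(1+|\alpha|))^{O(1)}$ on the support of $\Psi_m$. This is seen from the explicit Fourier expansions in \cite{Young}. Integrating by parts with $\Delta$ and using \eqref{smooth}, we get in this strip
\begin{equation}\label{crude}
(\alpha-1)\mathcal M(s,s')\ll_An^C(1+|\alpha|)^{-A},
\end{equation}
with $C$ absolute. In particular, the last two terms of \eqref{fourterms} are negligible.

The function $(\alpha-1)\mathcal M_0$ is also holomorphic in the strip and satisfies \eqref{crude}. To see this, write $\mathcal M_0$ as the integral over $\Re w=1/8$ together with the residue at $w=\alpha-1$.

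We now compare $\mathcal M$ and $\mathcal M_0$ on the line $\Re\alpha=1+\varepsilon$. Write $\psi(z)=\sum_j\psi_j(y)e(jx)$. Then
\[
\mathcal M(s,s')=\sum_{ad=n}\Big(\frac ad\Big)^{s'-1/2}\sum_{j\in\mathbb Z}\int_0^\infty\psi_{-aj}(y)\,\psi_{dj}\Big(\frac{ay}d\Big)y^{\alpha-1}\frac{\mathrm dy}y .
\]
For $\Re w>0$ we have $P(1+w)=\int_0^\infty\psi_0(y)y^{w-1}\dd y$. By Mellin inversion, the terms with $j=0$ give exactly $\mathcal M_0(s,s')$.

Let $F^\flat$ denote $F$ minus its zeroth Fourier coefficient. Substituting $y\mapsto y/a$ in the other terms gives
\begin{equation}\label{difference}
\mathcal M-\mathcal M_0=n^{-1/2}\sum_{ad=n}\Big(\frac ad\Big)^{s'-1/2}a^{1-\alpha}\int_0^\infty\!\!\int_0^1(U_a\psi_\circ)^\flat(U_d\psi_\circ)^\flat\,y^\alpha\dd\mu z .
\end{equation}
Every smooth $F$ of level one satisfies
\[
\int_0^\infty\!\!\int_0^1|F^\flat|^2y^{1+\varepsilon}\dd\mu z\ll_\varepsilon\|F\|^2+\|\nabla F\|^2 .
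\]
Indeed, for $y_0\leq1$ the region $0<x<1$, $y>y_0$ covers $\X$ at most $O(1/y_0)$ times \cite[Lemma 2.10]{Iwaniec}. A dyadic decomposition then handles $y\leq1$. For $y\geq1$, use $\int_0^1|F^\flat|^2\dd x\leq\int_0^1|\partial_xF|^2\dd x$.

Together with \eqref{U}, \eqref{heckenorm} and Cauchy--Schwarz, this shows that \eqref{difference} is $\ll n^{\theta-1/2+O(\varepsilon)}$ on $\Re\alpha=1+\varepsilon$. Apply the three lines theorem to $\alpha^{-1}(\alpha-1)(\mathcal M-\mathcal M_0)$, using \eqref{crude} on $\Re\alpha=3/4$. It gives
\[
\mathcal M-\mathcal M_0\lle n^{\theta-1/2}\qquad\text{at }\alpha=1\pm\omega .
\]
So \eqref{fourterms} differs from $\mathcal N(n)$ by $\lle n^{\theta-1/2}$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:twist}}
We first show that
\begin{equation}\label{Dsum}
\sum_{m\leq N}\mathcal D(m)^2\lle N^{4/3}t^{2/3}.
\end{equation}
By Cauchy--Schwarz, the square of the cuspidal part of $\mathcal D(m)$ is at most
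\[
\sum_{f\in\mathcal F(m)}|L(\tfrac12+\omega-2it,f)|^2\cdot\sum_{f\in\mathcal F(m)}\|\Psi_m\|_f^2\,|L(\tfrac12+\omega,f)|^2 .
\]
By Lemmas \ref{lem:second} and \ref{lem:switch}, the sum of this over $m\leq N$ is $\lle N^{1/3}t^{2/3}\cdot N$.

For the Eisenstein part, use Cauchy--Schwarz, $\|\Psi_m\|\ll1$, \eqref{gl1} and \eqref{dirfourth}. Its square is $\lle\sum_{q^2\mid m}q\,(qt)^{2/3}$. The sum over $m\leq N$ is therefore
\[
\lle Nt^{2/3}\sum_{q\leq\sqrt N}q^{-1/3}\ll N^{4/3}t^{2/3}.
\]
This proves \eqref{Dsum}.

When Lemmas \ref{lem:first} and \ref{lem:dual} are compared, the term $\mathcal N(n)$ cancels. Hence
\[
\sum_{n\leq N}|S(n;\omega)|^2\lle N^{2\theta}+Nt^{-1/3}+t^{-1}\sum_{m\leq N}\mathcal D(m)^2\lle N^{1/4}+N^{4/3}t^{-1/3},
\]
since $2\theta<1/4$. \qed

\subsection{The proof of Proposition \ref{prop:spread}}
By the Hecke relations,
\[
\mathcal G(a,a'):=\sum_kb_k^2\lambda_k(a)\lambda_k(a')=\sum_{d\mid(a,a')}S(aa'/d^2).
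\]
Put $Z=t^{1/15}$ and $L=Z^3=t^{1/5}$, and let $\Pi$ be the number of primes $p\leq Z$. Call $k$ \emph{regular} if
\[
\sum_{p\leq Z}\lambda_k(p)^2\geq\Pi/2,
\]
and \emph{exceptional} otherwise.

\emph{Regular forms.}
Each $\lambda_k(p)^2$ with $p\leq Z$ is $O(Z^{2\theta+\varepsilon})=o(\Pi)$. Keeping only products of three distinct primes, we get for regular $k$
\[
\sum_{a\leq L}\lambda_k(a)^2\gg\Pi^3\gg L(\log t)^{-3}.
\]
By positivity,
\[
\sum_{a,a'\leq L}\mathcal G(a,a')^2=\sum_{k,l}b_k^2b_l^2\Big(\sum_{a\leq L}\lambda_k(a)\lambda_l(a)\Big)^2
\geq\sum_kb_k^4\Big(\sum_{a\leq L}\lambda_k(a)^2\Big)^2 .
\]
On the other hand, the divisor bound and Proposition \ref{prop:twist} give
\[
\sum_{a,a'\leq L}\mathcal G(a,a')^2\lle\sum_{d\leq L}\ \sum_{n\leq(L/d)^2}S(n)^2\lle L+L^{8/3}t^{-1/3}\ll L .
\]
Therefore
\begin{equation}\label{regular}
\sum_{k\ \rm regular}b_k^4\lle L^{-1}=t^{-1/5}.
\end{equation}

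\emph{Exceptional forms.}
As usual in amplification \cite{DFI}, we use $\lambda_k(p^2)=\lambda_k(p)^2-1$. For exceptional $k$ it gives $\sum_{p\leq Z}\lambda_k(p^2)\leq-\Pi/2$. Hence
\[
\frac{\Pi^2}4\sum_{k\ \rm exceptional}b_k^2\leq\sum_{p,p'\leq Z}\mathcal G(p^2,p'^2)
=\Pi S(1)+\sum_{p\leq Z}S(p^2)+\sum_{p,p'\leq Z}S(p^2p'^2).
\]
By Cauchy--Schwarz and Proposition \ref{prop:twist} with $N=Z^4$, the right side is
\[
\lle Z\big(Z+Z^{16/3}t^{-1/3}\big)^{1/2}\ll Z^{3/2}.
\]
Thus
\begin{equation}\label{exceptional}
\sum_{k\ \rm exceptional}b_k^2\lle Z^{-1/2}=t^{-1/30}.
\end{equation}

Combining \eqref{bessel}, \eqref{regular} and \eqref{exceptional}, we conclude that
\[
\sum_k|b_k|^{12/5}\leq\Big(\sum_kb_k^2\Big)^{4/5}\Big(\sum_{k\ \rm regular}b_k^4\Big)^{1/5}+\Big(\sum_{k\ \rm exceptional}b_k^2\Big)^{6/5}\lle t^{-1/25}.
\]
This proves Proposition \ref{prop:spread}. \qed

\section{Cubic moment of Eisenstein series}\label{sec:cubic}

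We now prove Theorem \ref{thm:cubic}. Apply \eqref{levelone} with $\Psi=\psi E_t^\star$. The eigenvalue of $E_t^\star$ differs by $\gg t^2$ from those of $E(1\pm\omega)$ and $E(1+2it)$. So the first two terms are negligible by Lemma \ref{lem:local}. The same lemma restricts the other two terms to $|t_k-t|\leq t^\varepsilon$ and $\big||r|-t\big|\leq t^\varepsilon$. In these ranges $H\lle t^{-1}$.

By \eqref{bessel}, \eqref{vbounds} and Bourgain's bound in \eqref{gl1}, the continuous spectrum contributes
\[
\lle t^{-1+4\cdot13/84}=t^{-8/21}.
\]

For the discrete spectrum, use \eqref{vbounds} and H\"older's inequality with exponents $12/5$, $3$ and $4$. With all sums restricted to $|t_k-t|\leq t^\varepsilon$,
\[
\sum_k|b_kv_k|\lle\frac1t\Big(\sum_k|b_k|^{12/5}\Big)^{5/12}\Big(\sum_kL(\tfrac12,\phi_k)^3\Big)^{1/3}\Big(\sum_k|L(\tfrac12+2it,\phi_k)|^4\Big)^{1/4}.
\]
By Proposition \ref{prop:spread}, \eqref{third} and \eqref{fourth}, this is
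\[
\lle t^{-1}\cdot t^{-1/60}\cdot t^{1/3}\cdot t^{1/3}=t^{-7/20}.
\]
Since $8/21>7/20$, the theorem follows. \qed

\section{The proof of Theorem \ref{thm:joint}}\label{sec:joint}

Apply \eqref{levelone} with $\Psi=\psi g$, so that $\|\Psi\|\ll1$. The first term is the main term, and Lemma \ref{lem:local} gives the stated bound for it. Put
\[
\mathcal W=t_g^{-1/6}\min\big\{(tD)^{-\delta/3},\ t^{1/12}D^{-1/4}\big\}\gg t^{-1/3}.
\]

In the second term of \eqref{levelone}, expand $\psi$ spectrally. The constant function contributes $0$. Let $f$ be a level one cusp form or unitary Eisenstein series. Unfolding and Stirling's formula give
\[
\int_\X fg\,E(1+2it)\dd\mu\lle t^{-1/2}(1+|t_f|)^\varepsilon|L(1+2it,f\times g)|\lle t^{-1/2}(1+|t_f|).
\]
The last step uses Li's bound \cite{Li}: away from a pole, a Rankin--Selberg $L$-function of analytic conductor $\mathcal Q$ is $O(\mathcal Q^\varepsilon)$ on $\Re s=1$. The spectral coefficients of $\psi$ decay rapidly, so this term is $\lle t^{-1/2}\ll\mathcal W$.

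By Lemma \ref{lem:local}, the remaining terms may be restricted to $|t_k-t_g|\leq t^\varepsilon$ and $\big||r|-t_g\big|\leq t^\varepsilon$. There $H^2\lle t_g^{-1}(tD)^{-1/2}$. By Bessel's inequality, \eqref{vbounds} and Weyl's bound for $\zeta$, the continuous spectrum contributes
\[
\lle t_g^{-1/6}(tD)^{-1/12}\ll\mathcal W .
\]

By Cauchy--Schwarz and Bessel's inequality, the square of the discrete contribution is
\begin{equation}\label{jointdisc}
\lle\frac{\mathcal T}{t_g(tD)^{1/2}},\qquad\mathcal T=\sum_{|t_k-t_g|\leq t^\varepsilon}L(\tfrac12,\phi_k)^2|L(\tfrac12+2it,\phi_k)|^2 .
\end{equation}
We bound $\mathcal T$ in two ways.

First, $\mathcal T\lle(tt_g)^{2/3}$. For $t_g\leq t^{2/3+\varepsilon}$, this follows from \eqref{second} and the bound $L(1/2,\phi_k)\lle t_g^{1/3}$ contained in \eqref{third}. For larger $t_g$, it follows from Cauchy--Schwarz and \eqref{fourth} at $\tau=0$ and $\tau=2t$, as in \cite{Guo}. Thus \eqref{jointdisc} is $\lle t_g^{-1/3}t^{1/6}D^{-1/2}$. If $t_g\leq t$, then $D\asymp t$ and this is already $\ll\mathcal W^2$, because $\delta\leq1/4$.

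Second, suppose that $t_g\geq t$. The analytic conductor of $L(1/2+2it,\phi_k)$ is $\lle tD$. So \eqref{afe}, the Hecke relations and \eqref{sieve} give
\[
\sum_{|t_k-t_g|\leq t^\varepsilon}|L(\tfrac12+2it,\phi_k)|^4\lle tD .
\]
By \eqref{MVbound}, the corresponding sixth moment is $\lle(tD)^{3/2-2\delta}$. H\"older's inequality and \eqref{third} now give
\[
\mathcal T\lle t_g^{2/3}(tD)^{1/2-2\delta/3}.
\]
Thus \eqref{jointdisc} is also $\lle t_g^{-1/3}(tD)^{-2\delta/3}$.

In all cases the discrete spectrum contributes $\lle\mathcal W$, and the proof is complete. \qed

\end{document}
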